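\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\elinf}{{\ell^\infty}}
\newcommand{\seq}{\ell^{p,\infty}}
\newcommand{\cembeds}{\stackrel{c}{\hookrightarrow}}

\begin{document}

\title{Isomorphic classification of Marcinkiewicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi$ be a continuous non-decreasing concave function with
$\Psi(0)=0$. The {\em Marcinkiewicz space} $M_\Psi$ is defined by the norm
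\[ \|f\| = \sup_{t>0}\frac{1}{\Psi(t)}\int_0^t f^* . \]
Power functions give the weak $L^p$ spaces. We classify all Marcinkiewicz
spaces on $\N$, $[0,1]$ and $[0,\infty)$ up to isomorphism, in terms of
averages of dilates of $\Psi$. We also prove that a rearrangement invariant
space on $\N$ or $[0,1]$ which embeds complementably into a Marcinkiewicz
space is either a Marcinkiewicz space or an $L^p$ space. It follows that weak
$L^p$ has exactly one rearrangement invariant structure on $\N$, one on
$[0,1]$, and two on $[0,\infty)$. Another Marcinkiewicz space has a continuum
of them on each.
\end{abstract}

\maketitle

\section{Introduction}

Leung \cite{L1} showed that the weak $L^p$ spaces over $\N$, $[0,1]$ and
$[0,\infty)$ are a single Banach space. The dependence of weak $L^p$ on the
underlying measure was then studied in \cite{L2,L3,LS}, and that of the
separable Lorentz spaces $L^{p,q}$ in \cite{KS,HS}. Here we keep the three
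classical measure spaces and let the norm vary. Weak $L^p$ is the
Marcinkiewicz space of a power function, and we ask which rearrangement
invariant (r.i.) spaces are isomorphic to a given Marcinkiewicz space.

For separable r.i.\ spaces, questions of this kind are treated in
\cite{JMST,K2,C}, often by comparing subspaces. That is of no use here, since
every Marcinkiewicz space other than $\ell^1$ both contains $\elinf$ and
embeds into it. The obstacle was pointed out at the end of \cite{L2}, where
even the case of $\seq$ and $\ell^{r,\infty}$, $2<p<r$, was left open. We
obtain the following, with no restriction on Boyd indices.
\begin{enumerate}
\item A necessary and sufficient condition on the defining functions for two
Marcinkiewicz spaces to be isomorphic (Theorem~\ref{class}).
\item An r.i.\ space on $\N$ or $[0,1]$ which embeds complementably into a
Marcinkiewicz space is a Marcinkiewicz space or an $L^p$ space. This yields
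the list of all r.i.\ spaces on $\N$ or $[0,1]$ which are isomorphic to a
given Marcinkiewicz space (Theorem~\ref{all}).
\item The list of all r.i.\ structures of weak $L^p$ on the three measure
spaces, and of its complemented r.i.\ subspaces on $\N$ and $[0,1]$
(Theorem~\ref{weak}).
\end{enumerate}

Several of the tools are borrowed. The embeddings in \S2 follow the plan of
\cite{L1}, and use limits of dilates as Lindenstrauss and Tzafriri do for
Orlicz sequence spaces \cite[Chapter 4]{LT1}. Lemma~\ref{disj} is a finite
dimensional form of the ``Hilbertian or disjoint'' alternative of
\cite{JMST,K2}. The proof of Theorem~\ref{dich} ends with the one dimensional
case of Schreiber's theorem on approximate groups (see \cite{F}), and with an
argument in the manner of Zippin \cite{Z}. We prove what we need of each.

We now fix the notation. Scalars are real. We write $E\sim F$ if the Banach
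spaces $E$ and $F$ are isomorphic, and $E\cembeds F$ if $F$ has a
complemented subspace isomorphic to $E$. Equality of function spaces is up to
equivalence of norms, and $\approx$ denotes equivalence up to multiplicative
constants. The measure or cardinality of $A$ is $|A|$, the decreasing
rearrangement of $|f|$ is $f^*$, and $p'=p/(p-1)$.

The letters $\Om,\Om'$ stand for $[0,1]$, $[0,\infty)$ or $\N$. We let
$I(\Om)$ be $(0,1]$, $(0,\infty)$ or $[1,\infty)$ respectively, and put
$J(\Om)=\{j\in\Z:2^j\in I(\Om)\}$. A sequence is identified with a function
on $[0,\infty)$ which is constant on each $[k-1,k)$. An r.i.\ space $X$ on
$\Om$ is assumed either to be separable or to have the Fatou property, and
$X'$ is its associate space; see \cite[\S2.a]{LT2}. An {\em r.i.\ structure}
of a Banach space is an r.i.\ space isomorphic to it.

A {\em window}\/ of $\Om$ is a finite interval $W=[a,b]$ of integers in
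$J(\Om)$. With $h=2^a$ and $n=2^{b-a}$, let $X_W$ be the span in $X$ of the
functions $\chi_i=\chi_{[(i-1)h,ih)}$, $1\le i\le n$. Its elements
$x=\sum x_i\chi_i$ are called {\em step functions}. The space $X_W$ is the
range of a contractive averaging projection $E_W$, and its dual is $X'_W$.

A {\em gauge}\/ is a non-zero, continuous, non-decreasing concave function
$\Psi$ on $[0,\infty)$ with $\Psi(0)=0$. Put
\[ \|f\|_\Psi=\sup_{t>0}\frac1{\Psi(t)}\int_0^tf^*,\qquad
   \|g\|'_\Psi=\int_0^\infty\Psi(|\{|g|>\tau\}|)\,d\tau . \]
We use these norms for functions on $[0,\infty)^2$ as well. The Marcinkiewicz
space $M_\Psi(\Om)$ is the space of functions on $\Om$ with
$\|f\|_\Psi<\infty$. It is the dual of the separable Lorentz space
$\Lambda_\Psi(\Om)$, the closure of the step functions under
$\|\cdot\|'_\Psi$ \cite[\S II.5]{KPS}. Only the values of $\Psi$ on $I(\Om)$
matter. For a step function from the window $[a,b]$, the supremum may be
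taken over $2^a\le t\le 2^b$. The gauge $t^{1/p'}$ gives $L^{p,\infty}(\Om)$,
and the gauge $t$ gives $L^\infty(\Om)$.

The classification rests on the following relation. For a positive function
$\Phi$ on $I(\Om)$ and a gauge $\Psi$, write
\[ (\Phi,\Om)\preceq(\Psi,\Om') \]
if there is a constant $C$ with this property. For each window $[a,b]$ of
$\Om$, there are finitely many functions $\theta_i(t)=c_i\Psi(s_it)$, where
$c_i>0$ and $s_i[2^a,2^b]\subseteq I(\Om')$, and numbers $\lam_i>0$ with sum
$1$, such that
\begin{equation}\label{rel}
 \Phi(t)\le\min_i\theta_i(t)\le\sum_i\lam_i\theta_i(t)\le C\Phi(t),
 \qquad 2^a\le t\le2^b .
\end{equation}
If $\Psi\approx t^\beta$ on $I(\Om')$, the relation just says that
$\Phi\approx t^\beta$ on $I(\Om)$.

Two standard facts complete the preparation; compare \cite{L1}.

\begin{pr}\label{sections}
Let $X$ be $M_\Phi(\Om)$ or $L^p(\Om)$, $1<p<\infty$, and let $(W_n)$ be
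windows increasing to $J(\Om)$. Then
$X\cembeds(\sum\oplus X_{W_n})_\elinf$.
\end{pr}

Indeed, the weak$^*$ limit along a free ultrafilter is a left inverse of the
map $f\mapsto(E_{W_n}f)$. The second fact is Pe\l czy\'nski's decomposition
method \cite[p.\ 54]{LT1}. It applies to any two r.i.\ spaces, as one sees by
splitting $\Om$ into halves.

\begin{thm}\label{pdm}
If $E\sim E\oplus E$, $F\sim F\oplus F$, and $E\cembeds F\cembeds E$, then
$E\sim F$.
\end{thm}

\section{Complemented embeddings}

The aim of this section is to turn the relation $\preceq$ into a complemented
embedding. Fix gauges $\Phi,\Psi$, and let $Y=M_\Psi(\Om')$. An {\em end}\/
of $I(\Om')$ is a point $e\in\{0,\infty\}$ in its closure. It is {\em
proper}\/ if both $\Psi(t)$ and $t/\Psi(t)$ tend to $e$ as $t\to e$. Let
$H_e$ be the set of strictly positive functions on $(0,\infty)$ which are
limits, uniformly on compact sets, of functions $c_n\Psi(s_n\,\cdot)$ with
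$s_n\to e$.

\begin{lem}\label{limit}
If $(\Phi,\Om)\preceq(\Psi,\Om')$, then one of the following holds.
\begin{enumerate}
\item $I(\Om)\subseteq I(\Om')$, and $\Phi\approx\Psi$ on $I(\Om)$.
\item There are an end $e$ of $I(\Om')$ and a constant $C$ such that, for
each window of $\Om$, (\ref{rel}) can be satisfied with $\theta_i\in H_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be the set of strictly positive, non-decreasing concave functions on
$(0,\infty)$, with the topology of uniform convergence on compact sets. The
sets $\{\theta\in Q:c\le\theta(1)\le c'\}$, $c>0$, are compact. Take windows
containing $0$ and increasing to $J(\Om)$. For the $n$th of them, let $\mu_n$
be the probability measure on $[0,\infty]\times Q$ with mass $\lam_i$ at
$(s_i,\theta_i)$. By (\ref{rel}) at $t=1$, the sequence $(\mu_n)$ is tight.
Let $\mu$ be the weak limit of a subsequence. Every $(s,\theta)$ in the
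support of $\mu$ is a limit of atoms of the $\mu_n$, so that $\theta\ge\Phi$
on $I(\Om)$. Also $\int\theta(t)\,d\mu\le C\Phi(t)$ for $t\in I(\Om)$.

Suppose that $\mu\{0<s<\infty\}>0$. At a point of the support with
$0<s<\infty$, we have $sI(\Om)\subseteq I(\Om')$ and
$\theta=c\Psi(s\,\cdot)$, where $c=\theta(1)/\Psi(s)$. Hence
$I(\Om)\subseteq I(\Om')$, and $\Phi\le c\max(1,s)\Psi$ on $I(\Om)$. The
reverse estimate follows by integrating $\theta\ge c\min(1,s)\Psi$. This
gives (1).

Otherwise, $\mu\{s=e\}\ge1/2$ for some end $e$ of $I(\Om')$. Condition $\mu$
on this set. Then $\theta\in H_e$ almost surely, and the mean of $\theta$ is
at most $2C\Phi$ on $I(\Om)$. Given a window $[a,b]$, some finite convex
combination of functions from the support is therefore at most $3C\Phi$ at
the points $2^j$, $a\le j\le b$. By concavity, it is at most $6C\Phi$ on
$[2^a,2^b]$. This gives (2).
\end{proof}

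\begin{lem}\label{sum}
Let $V_\al=[a_\al,b_\al]$, $\al\in\N$, be disjoint windows of $\Om'$ with
$\sum2^{b_\al}\le|\Om'|$. Suppose that both $\Psi(t)$ and $t/\Psi(t)$ at
least double between $2^{b_\al}$ and $2^{a_\beta}$ whenever $b_\al<a_\beta$.
Then $(\sum\oplus Y_{V_\al})_\elinf\cembeds Y$.
\end{lem}

\begin{proof}
Translate the spaces $Y_{V_\al}$ so that they have disjoint supports. If
$f_\al$ is in the unit ball of the $\al$th space, then
\[ \int_0^tf_\al^*\le
 \min\{t2^{-a_\al}\Psi(2^{a_\al}),\ \Psi(t),\ \Psi(2^{b_\al})\}. \]
Use the first bound when $2^{a_\al}>t$, and the third when $2^{b_\al}<t$.
Each of these two groups of terms is dominated by a geometric series with sum
$2\Psi(t)$, and at most one term remains. Thus the pointwise sum
$\sum f_\al$ has norm at most $5$. Its norm is also at least
$\sup\|f_\al\|_\Psi$. The resulting copy of the $\elinf$-sum is the range of
an averaging projection.
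\end{proof}

At a proper end, the hypothesis holds whenever the windows move to that end
fast enough. Therefore $Y$ contains $\elinf$ unless $Y=\ell^1$. For if there
is no proper end, then either $Y$ contains $L^\infty[0,1]$, or $Y$ is one of
$\elinf$, $\ell^1$.

\begin{pr}\label{suff}
If $(\Phi,\Om)\preceq(\Psi,\Om')$ and $M_\Phi(\Om)\ne L^\infty(\Om)$, then
$M_\Phi(\Om)\cembeds M_\Psi(\Om')$.
\end{pr}

\begin{proof}
Let $X=M_\Phi(\Om)$. In case (1) of Lemma~\ref{limit}, $X=M_\Psi(\Om)$, and
$\Om'$ is $\Om$ or $[0,\infty)$. So the assertion is clear. Assume case (2).
If $t/\Psi(t)$ has a finite positive limit at $e$, then $H_e$ consists of
linear functions. Hence $\Phi\approx t$ on $I(\Om)$, which has been excluded.
If $\Psi$ has a finite positive limit at $e$, then $e=\infty$, and $H_e$
consists of constants. Hence $\Phi\approx1$ on $I(\Om)$. This forces
$\Om=\N$, and we are back in case (1). Thus we may assume that $e$ is proper.

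Take windows $W_n=[a_n,b_n]$ increasing to $J(\Om)$, with corresponding
$\theta_{n,i}\in H_e$ and $\lam_{n,i}$. Enumerate the pairs $\al=(n,i)$ in a
sequence. For each $\al$, there are $c_\al>0$ and $s_\al=2^{k_\al}$, as close
to $e$ as we please, such that
\[ \theta_\al(t)\le c_\al\Psi(s_\al t)\le8\theta_\al(t),
 \qquad 2^{a_n}\le t\le2^{b_n}. \]
Choose them successively, so that the windows $V_\al=W_n+k_\al$ satisfy the
hypothesis of Lemma~\ref{sum}. The operator
$D_\al x=(c_\al s_\al)^{-1}x(\cdot/s_\al)$ maps $X_{W_n}$ onto $Y_{V_\al}$,
and
\[ \|D_\al x\|_\Psi=\sup_{2^{a_n}\le t\le2^{b_n}}
 \frac1{c_\al\Psi(s_\al t)}\int_0^tx^*\le\|x\|_\Phi . \]
If $y_i\in Y_{V_{n,i}}$ have norm at most $1$, then for the same range of $t$,
\[ \int_0^t\Big(\sum_i\lam_{n,i}D_{n,i}^{-1}y_i\Big)^*
 \le8\sum_i\lam_{n,i}\theta_{n,i}(t)\le8C\Phi(t). \]
So the contraction $x\mapsto(D_{n,i}x)_i$ from $X_{W_n}$ to
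$(\sum_i\oplus Y_{V_{n,i}})_\elinf$ has a left inverse of norm at most $8C$.
By Proposition~\ref{sections} and Lemma~\ref{sum},
\[ X\cembeds\Big(\sum\oplus X_{W_n}\Big)_\elinf
 \cembeds\Big(\sum\oplus Y_{V_\al}\Big)_\elinf\cembeds Y. \qedhere \]
\end{proof}

\section{The converse. Preliminaries}

We now start from an arbitrary complemented embedding and bring it, one
window at a time, into the form $x\mapsto x\otimes u$, where
$(x\otimes u)(s,t)=x(s)u(t)$.

In this section, $X$ is an r.i.\ space on $\Om$ which embeds complementably
into a dual space. If $X$ is separable, it cannot contain $c_0$; otherwise,
by Sobczyk's theorem, $c_0$ would be complemented in a dual space. So $X$ has
the Fatou property in all cases \cite[Theorem 1.c.4]{LT2}. Consequently,
\begin{equation}\label{fatou}
 \|f\|_X=\sup_W\|E_Wf\|_X
\end{equation}
for every locally integrable $f$, and $X$ is determined by its norm on step
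functions.

Let $\vp(t)=\|\chi_{[0,t)}\|_X$, interpolated linearly if $\Om=\N$, and let
$\Phi(t)=t/\vp(t)$. Both functions are non-decreasing on $I(\Om)$, and
$\|\chi_A\|_{X'}=\Phi(|A|)$. If $X$ is a Marcinkiewicz space, $\Phi$ is
equivalent to its gauge on $I(\Om)$. We abbreviate $\vp(2^j)$, $\Phi(2^j)$,
$\Psi(2^j)$ to $\vp_j$, $\Phi_j$, $\Psi_j$.

Call $X$ {\em Euclidean}\/ if $X=L^2[0,1]$, or if $|\Om|=\infty$ and
$(\chi_{[k-1,k)})_{k\ge1}$ is equivalent to the unit vector basis of
$\ell^2$. No Marcinkiewicz space is Euclidean. Otherwise its gauge would be
equivalent to $\sqrt t$ on $(0,1]$, respectively on $[1,\infty)$, and the
function $t^{-1/2}$, respectively the sequence $(k^{-1/2})$, would be square
integrable.

\begin{lem}\label{disj}
Let $Z$ be a separable r.i.\ space on $\Om'$. Suppose that $X\cembeds Z^*$
and that $X$ is not Euclidean. Then there are $K<\infty$ and $\delta>0$ such
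that every window lies in a window $W=[a,b]$ with the following property.
With $h=2^a$ and $n=2^{b-a}$, there are disjoint sets
$\Om_1,\dots,\Om_n\subseteq\Om'$, and non-negative $u_i\in Z^*$, $v_i\in Z$
supported in $\Om_i$, such that
\begin{gather*}
 \Big\|\sum x_iu_i\Big\|_{Z^*}\le\|x\|_X,\qquad
 \Big\|\sum y_iv_i\Big\|_Z\le K\|y\|_{X'}\qquad(x\in X_W,\ y\in X'_W),\\
 \int u_iv_i\le h,\qquad\sum_i\int u_iv_i\ge\delta nh .
\end{gather*}
If $|\Om|=\infty$, every window has this property.
\end{lem}

\begin{proof}
For any window $W$, the identity of $X_W$ factors through $Z^*$, with bounds
independent of $W$. By the principle of local reflexivity, there are
uniformly bounded operators $A:X_W\to Z^*$ and $B:X'_W\to Z$ with
$\int Ax\,By=\int xy$. Krivine's form of Grothendieck's inequality
\cite[Theorem 1.f.14]{LT2} states that
\[ \Big\|\Big(\sum|Tz_i|^2\Big)^{1/2}\Big\|
 \le K_G\|T\|\,\Big\|\Big(\sum|z_i|^2\Big)^{1/2}\Big\| \]
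for every operator $T$ between Banach lattices. Thus suitable positive
multiples $f_i$ of $|A\chi_i|$ and $g_i$ of $|B\chi_i|$ satisfy
$\int f_ig_i=h$ and
\begin{equation}\label{square}
 \Big\|\Big(\sum x_i^2f_i^2\Big)^{1/2}\Big\|_{Z^*}\le\|x\|_X,\qquad
 \Big\|\Big(\sum y_i^2g_i^2\Big)^{1/2}\Big\|_Z\le K\|y\|_{X'} .
\end{equation}
Put $F_i=f_ig_i$ and $G=\max_iF_i$. It suffices to arrange that
$\int G\ge\delta nh$. For then we partition $\Om'$ into sets $\Om_i$ on which
$F_i=G$, and take $u_i=f_i\chi_{\Om_i}$, $v_i=g_i\chi_{\Om_i}$.

\medskip
\noindent\underline{Case 1}. $|\Om|=\infty$.\\
Fix $a$ and $n$. Construct $f_i,g_i$, $i\le N$, for a longer window with the
same left endpoint, and let $\bar f,\bar g$ be their arithmetic means.
Average (\ref{square}) over the cyclic permutations of the coefficients. By
Minkowski's inequality,
\[ \Big(\int\bar f\bar g\Big)\Big(\sum x_i^2\Big)^{1/2}
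 \Big(\sum y_i^2\Big)^{1/2}\le K\|x\|_X\|y\|_{X'} . \]
If $\int\bar f\bar g$ did not tend to $0$ as $N\to\infty$, the sequence
$(\chi_i)_{i\ge1}$ would dominate the $\ell^2$ basis both in $X$ and in $X'$.
By duality and the boundedness of dilations, $X$ would be Euclidean. So
$\int\bar f\bar g\to0$.

Since $\min(F_i,F_j)\le(f_ig_j+f_jg_i)/2$, the mean of $\int\min(F_i,F_j)$
over the pairs $i\ne j$ tends to $0$ as well. For large $N$, we can therefore
select $n$ of the indices, and relabel them $1,\dots,n$, so that
$\sum_{i<j\le n}\int\min(F_i,F_j)\le nh/2$. The selected functions still
satisfy (\ref{square}), and
\[ \int\max_{i\le n}F_i\ge\sum_{i\le n}\int F_i
 -\sum_{i<j\le n}\int\min(F_i,F_j)\ge nh/2 . \]

\noindent\underline{Case 2}. $\Om=[0,1]$.\\
Use the windows $[a,0]$, for which $nh=1$. We are done unless $\int G\to0$ as
$a\to-\infty$, so assume this. Fix a step function $x$ with $\|x\|_2=1$. For
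large $n$, write $x=\sum x_i\chi_i$. Let $\pi$ be a uniformly distributed
permutation, and put
\[ \xi=\Big(\sum x_{\pi(i)}^2f_i^2\Big)^{1/2},\quad
 \eta=\Big(\sum x_{\pi(i)}^2g_i^2\Big)^{1/2},\quad
 \zeta=\sum x_{\pi(i)}^2F_i . \]
Let $F=\sum F_i$ and $g=(\sum g_i^2)^{1/2}$. We have $\E x_{\pi(i)}^2=1$, and
$\E x_{\pi(i)}^2x_{\pi(j)}^2\le1$ for $i\ne j$. Hence, pointwise on $\Om'$,
\[ \E\zeta=F,\qquad\E\eta^2=g^2,\qquad\E\zeta^2\le F^2+\|x\|_\infty^2FG . \]
As $\zeta\le\xi\eta$, we have $\zeta\le(\xi\eta\zeta)^{1/2}$. H\"older's
inequality with exponents $2,4,4$ gives
\[ F^2\le(\E\xi)\,g\,(F^2+\|x\|_\infty^2FG)^{1/2}. \]
Thus $(\E\xi)g\ge F-\|x\|^2_\infty G$. Integrating, and using (\ref{square}),
\[ K\|x\|_X\|1\|_{X'}\ge1-\|x\|_\infty^2\int G\longrightarrow1 . \]
So the norm of $X$ dominates the $L^2$ norm on step functions. Interchanging
$f_i$ and $g_i$ gives the same for $X'$. Hence $X=L^2[0,1]$, a contradiction.
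\end{proof}

The next step is to make the $u_i$ equimeasurable. This depends on the
special form of the Marcinkiewicz norm.

\begin{pr}\label{tensor}
Suppose that $X\cembeds M_\Psi(\Om')$, that $X$ is not Euclidean, and that
$X\ne L^\infty(\Om)$. There is $K\ge1$ with the following property. For each
window $W$, there are a non-zero decreasing function $u\ge0$ on $(0,\infty)$,
and a finitely supported probability vector $(\lam_k)_{k\in\Z}$, such that,
with
\[ U_k=\int_0^{2^k}u,\qquad v=\sum_k\frac{\lam_k}{U_k}\chi_{[0,2^k)}, \]
we have
\begin{equation}\label{tens}
 \|x\otimes u\|_\Psi\le\|x\|_X,\qquad\|y\otimes v\|'_\Psi\le K\|y\|_{X'}
 \qquad(x\in X_W,\ y\in X'_W).
\end{equation}
Moreover, $W+k\subseteq J(\Om')$ whenever $\lam_k>0$.
\end{pr}

\begin{proof}
We may enlarge $W=[a,b]$. Apply Lemma~\ref{disj} with $Z=\Lambda_\Psi(\Om')$.
If $\Om'=[0,1]$, fewer than $\delta n/2$ of the sets $\Om_i$ have measure
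greater than $2/(\delta n)$. Replacing these by $\emptyset$, and halving
$\delta$, we may assume in this case that $|\Om_i|\le1/(\delta n)$.

Since $X\ne L^\infty(\Om)$, there are $j_0<j_1$ in $J(\Om)$, independent of
$W$, with $\vp_{j_0}/\vp_{j_1}\le\delta/(6K)$. We may assume that they lie in
$W$. Put $r=2^{j_1-j_0}$ and $m=2^{j_0-a}$. For $\tau>0$, let
\[ s_i(\tau)=|\{v_i>\tau\}|,\qquad w_i(\tau)=\int_{\{v_i>\tau\}}u_i, \]
and let $s_A=\sum_{i\in A}s_i$ for $A\subseteq\{1,\dots,n\}$. By
Lemma~\ref{disj},
\begin{equation}\label{levels}
 \sum_{i\in A}w_i\le\vp(|A|h)\Psi(s_A),\qquad
 \int_0^\infty\Psi(s_A)\,d\tau\le K\Phi(|A|h),
\end{equation}
and $\int\sum_iw_i\,d\tau\ge\delta nh$.

Let $T=T(\tau)$ consist of $n/r$ indices for which $w_i(\tau)$ is largest,
and let $w=\min_{i\in T}w_i$. Choose $A$ uniformly among the sets of size
$rm$. Given that $A$ contains a fixed $i\in T$, the expectation of
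$|A\cap T|$ is at most $1+m\le2m$. Since $\vp(lh)\le(1+l/m)\vp_{j_0}$, the
conditional expectation of $\vp(|A\cap T|h)$ is at most $3\vp_{j_0}$. Apply
the first part of (\ref{levels}) to $A\cap T$. By Jensen's inequality,
\[ \E\Psi(s_A)\ge\E\sum_{i\in A\cap T}\frac{w_i}{\vp(|A\cap T|h)}
 \ge\frac{rm}{3n\vp_{j_0}}\sum_{i\in T}w_i . \]
The second part of (\ref{levels}) now gives
\[ \int\sum_{i\in T}w_i\,d\tau\le3Knh\,\vp_{j_0}/\vp_{j_1}\le\delta nh/2 . \]
As $w_i\le w$ for $i\notin T$, it follows that $\int w\,d\tau\ge\delta h/2$.

Define
\[ u(t)=\frac1n\sum_iu_i^*(ht),\qquad v^0(t)=\frac1n\sum_iv_i^*(ht). \]
The function $x\otimes u$ is an average, over cyclic permutations $\pi$, of
functions equimeasurable with $\sum x_iu_{\pi(i)}$. The same applies to
$y\otimes v^0$ and the $v_i$. So (\ref{tens}) holds with $v^0$ in place of
$v$. Next,
\[ \int u_i^*v_j^*=\int_0^\infty\Big(\int_0^{s_j(\tau)}u_i^*\Big)d\tau . \]
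The inner integral is at least $w_i(\tau)$ if $s_j(\tau)\ge s_i(\tau)$. This
holds for at least half of the pairs $(i,j)\in T\times T$. Therefore
\[ \int uv^0\ge\frac1{hn^2}\cdot\frac{n^2}{2r^2}\int w\,d\tau
 \ge\frac{\delta}{4r^2}. \]

If $\Om'=[0,1]$, then $v^0$ is supported in $[0,2^{-b}/\delta]$, and we
replace it by its restriction to $[0,2^{-b})$. This retains at least the
fraction $\delta$ of $\int uv^0$. If $\Om'=\N$, then $v^0$ is constant on
$[0,2^{-a})$. In every case, write $v^0=\int\chi_{[0,s(\tau))}\,d\tau$, and
round each non-zero $s(\tau)$ down to a power of $2$. This reduces
$\int uv^0$ by a factor of at most $2$. At the cost of another such factor,
keep only finitely many powers of $2$. Finally, multiply by a constant to
obtain $v$ with $\int uv=1$. This constant is bounded independently of $W$,
and $v$ has the required form.
\end{proof}

Take $x=y=\chi_{[0,2^j)}$ in (\ref{tens}). Integrate $x\otimes u$ over
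$[0,2^j)\times[0,2^k)$, and note that $\|\cdot\|'_\Psi$ is additive on
positive combinations of characteristic functions of nested sets. We obtain
\begin{equation}\label{basic}
 \Phi_jU_k\le\Psi_{j+k}\quad(k\in\Z),\qquad
 \sum_k\lam_k\frac{\Psi_{j+k}}{U_k}\le K\Phi_j
\end{equation}
for all $j\in W$. Hence the functions $\theta_k(t)=2\Psi(2^kt)/U_k$ with
$\lam_k>0$ satisfy (\ref{rel}) with $C=4K$. This proves the following.

\begin{pr}\label{nec}
Under the hypotheses of Proposition~\ref{tensor},
$(\Phi,\Om)\preceq(\Psi,\Om')$.
\end{pr}

\section{Isomorphic classes}

\begin{thm}\label{class}
Let $\Phi$ and $\Psi$ be arbitrary gauges.
\begin{enumerate}
\item If $M_\Phi(\Om)\ne L^\infty(\Om)$, then
$M_\Phi(\Om)\cembeds M_\Psi(\Om')$ if and only if
$(\Phi,\Om)\preceq(\Psi,\Om')$.
\item In all cases, $M_\Phi(\Om)\sim M_\Psi(\Om')$ if and only if
\[ (\Phi,\Om)\preceq(\Psi,\Om')\preceq(\Phi,\Om). \]
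\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is the combination of Propositions~\ref{suff} and \ref{nec}. If
neither space is an $L^\infty$ space, (2) follows by Theorem~\ref{pdm}. If
both are, then the two relations hold, and the spaces are isomorphic by
\cite{P}. Finally, suppose that $M_\Psi(\Om')=L^\infty(\Om')$ and
$M_\Phi(\Om)\ne L^\infty(\Om)$. The relation $(\Phi,\Om)\preceq(\Psi,\Om')$
would force $\Phi\approx t$ on $I(\Om)$, so it fails. By (1), the spaces are
not isomorphic.
\end{proof}

The case of power gauges is the theorem of \cite{L1}, together with a
negative answer to the question in \cite{L2}. In general, gauges of quite
different growth may give the same Banach space.

\begin{cor}\label{universal}
There is a Marcinkiewicz space into which every Marcinkiewicz space embeds
complementably. It has a continuum of different r.i.\ structures on each of
$\N$, $[0,1]$ and $[0,\infty)$.
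\end{cor}

\begin{proof}
Let $\xi\in\{0,1\}^\Z$ contain every finite word in each of its two tails.
There is a gauge $\Psi^\xi$ with $\Psi^\xi(2^j)\approx2^{n_j}$, where $n_0=0$
and $n_{j+1}-n_j=\xi_j$. For any gauge $\Phi$, the increments of
$\lfloor\log_2\Phi(2^j)\rfloor$ are $0$ or $1$. Hence
$(\Phi,\Om)\preceq(\Psi^\xi,\Om')$ for all $\Om,\Om'$, with a single dilate
for each window. By Theorem~\ref{class}, all the spaces $M_{\Psi^\xi}(\Om')$
are isomorphic. They contain every Marcinkiewicz space complementably, the
case of $\elinf$ being covered by Lemma~\ref{sum}.

Now let the $\xi_j$ be independent with mean $\beta\in(0,1)$. Almost surely,
$\xi$ is as above, and $\Psi^\xi(t)=t^{\beta+o(1)}$ at both ends. Different
values of $\beta$ give different r.i.\ spaces.
\end{proof}

\noindent{\bf Remark}. The average in (\ref{rel}) cannot be replaced by a
single dilate. Let $\nu(m)$ be the exponent of $2$ in $m$, let
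$g(s)=\frac14\max_{m\in\N}(\nu(m)-|s-m|)$, and take a gauge with
$\Psi(2^k)\approx2^{k/2+g(k)}$ for $k\in\N$. Then $g(k)\ge0$. The means of
$2^{g(k)}$ over $1\le k\le N$ are bounded, since those of $2^{\nu(k)/4}$ are.
So $(\sqrt t,\N)\preceq(\Psi,\N)$, and
$\ell^{2,\infty}\cembeds M_\Psi(\N)$. Single dilates would suffice only if
$g$ had bounded oscillation on arbitrarily long intervals. On such an
interval, of length $L$, the peaks of $g$ would be a bounded distance apart
and would satisfy $\nu(m)\ge\log_2L-O(1)$. This is impossible for large $L$.
Kalton \cite{K1} found a similar phenomenon for Orlicz sequence spaces.

\section{Uniqueness}

In the first part of this section, we find the r.i.\ spaces which can be
complemented in a Marcinkiewicz space. In the second, we use the result to
determine r.i.\ structures.

\subsection{}

We keep the notation of \S3, and prove the following dichotomy.

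\begin{thm}\label{dich}
Let $X$ be a non-Euclidean r.i.\ space on $\Om$ such that
$X\cembeds M_\Psi(\Om')$. Then either $X=L^p(\Om)$ for some $1<p<\infty$, or
\begin{equation}\label{marc}
 \|f\|_X\approx\sup_{t\in I(\Om)}\frac1{\Phi(t)}\int_0^tf^* .
\end{equation}
\end{thm}

Since $L^\infty(\Om)$ satisfies (\ref{marc}), we may assume that
Proposition~\ref{tensor} applies. The norm of $X$ always dominates the right
side of (\ref{marc}). By (\ref{fatou}), the reverse estimate holds as soon as
$\|x\|_X$ is uniformly bounded over all windows $[a,b]$ and all $x$ such that
\begin{equation}\label{test}
 x\in X_{[a,b]},\qquad\int_0^{2^j}x^*\le\Phi_j\quad(a\le j\le b).
\end{equation}

Given a window $W$, take $u,v,U_k,\lam_k$ from Proposition~\ref{tensor}. For
$f=\sum\chi_i\otimes f_i$, let $Rf=\sum(\int f_iv)\chi_i\in X_W$. By
(\ref{tens}) and duality,
\begin{equation}\label{R}
 \|Rf\|_X\le K\|f\|_\Psi .
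\end{equation}
For $d\in\Z$, define
\[ \g_W(d)=\sum_k\lam_k\frac{U_{k+d}}{U_k}. \]
As $u$ is decreasing, $\g_W(d)\le\g_W(d+1)\le2\g_W(d)$. Also $\g_W(0)=1$. Fix
a sequence of windows, increasing to $J=J(\Om)$, along which $\g_W$ converges
pointwise to a function $\g$. A {\em large}\/ window is a sufficiently late
member of this sequence. Put
\[ \omega(d)=\g(d)\g(-d). \]

For $j\in J$, let $e_j$ denote the characteristic function of a set of
measure $2^j$, normalized in $X$. The symbol $\bigoplus$ indicates a finite
sum of step functions with disjoint supports. When $\Om=[0,1]$, it is used
only if the total measure of the supports is at most $1$. Three lemmas
contain the work.

\begin{lem}\label{move}
If $j,j+d\in J$, then
\begin{equation}\label{growth}
 \frac{\Phi_{j+d}}{\Phi_j}\ge\frac{\g(d)}K,\qquad
 \frac{\vp_{j+d}}{\vp_j}\ge\frac{2^d\g(-d)}K .
\end{equation}
If $j_i,j_i+d_i\in J$ and $\al_i\in\R$, then
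\begin{equation}\label{shift}
 \Big\|\bigoplus\al_ie_{j_i+d_i}\Big\|_X
 \le\frac{K^2}{\min_i\omega(d_i)}\Big\|\bigoplus\al_ie_{j_i}\Big\|_X .
\end{equation}
\end{lem}

\begin{lem}\label{flat}
If $\g(d)$ or $2^d\g(-d)$ is bounded for $d\ge0$, then (\ref{marc}) holds.
\end{lem}

\begin{lem}\label{key}
Suppose that $\g(d)$ and $2^d\g(-d)$ tend to $\infty$ as $d\to\infty$. Then
there are $0<\ep<1$, $\rho\in\N$ and $C<\infty$ such that
$\|\bigoplus_{j\in D}e_j\|_X\le C$ whenever $D$ is a finite set,
$D\pm\rho\subseteq J$, and $\omega(i-j)<\ep$ for all distinct $i,j\in D$.
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{dich}]
Both $\g(d)$ and $2^d\g(-d)$ are non-decreasing. By Lemma~\ref{flat}, we may
assume that they tend to $\infty$. With $\ep$ from Lemma~\ref{key}, let
\[ P=\{d\in\Z:\omega(d)\ge\ep\}. \]
This set is symmetric and contains $0$.

\medskip
\noindent\underline{Case 1}. $P$ is finite.\\
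Let $x$ satisfy (\ref{test}). Then $x^*\le1/\vp_a$ on $[0,2^a)$, and
$x^*\le1/\vp_j$ on $[2^j,2^{j+1})$ for $a\le j<b$. Hence
$\|x\|_X\le1+\|\bigoplus_{a\le j<b}e_j\|_X$. At most $\rho$ of these indices
violate the condition $j\pm\rho\in J$. Divide the others into residue classes
modulo $m=1+\max P$, and apply Lemma~\ref{key} to each class. We get
$\|x\|_X\le1+\rho+mC$, which proves (\ref{marc}).

\medskip
\noindent\underline{Case 2}. $P$ is infinite.\\
We show first that $P$ is an approximate subgroup of $\Z$. Let
$F\subseteq P+P$ be a finite non-empty set, no two distinct elements of which
differ by a member of $P$. Take $j\in J$ with $|j|$ so large that all the
sums below are defined, and Lemma~\ref{key} applies to $j+F$. Two
applications of (\ref{shift}) give
\[ \frac{\vp(|F|2^j)}{\vp(2^j)}=\Big\|\bigoplus_{f\in F}e_j\Big\|_X
 \le\frac{K^4}{\ep^2}\Big\|\bigoplus_{f\in F}e_{j+f}\Big\|_X
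 \le\frac{CK^4}{\ep^2}. \]
By (\ref{growth}), the left side tends to $\infty$ with $|F|$, uniformly in
$j$. So $|F|$ is bounded. Taking $F$ maximal, we obtain
\[ P+P\subseteq F+P . \]

Choose $d\in P$ with $d>|f|$ for all $f\in F$. For each $z\in P$, there is
$f\in F$ such that $z'=z+d-f\in P$, and then $0<z'-z<2d$. It follows that
every integer is within distance $d$ of $P$. Since consecutive values of
$\omega$ differ by a factor of at most $2$, $\inf\omega\ge2^{-d}\ep>0$.

Now (\ref{growth}) gives
$\g(n)/K\le\Phi_{j+n}/\Phi_j\le K/\g(-n)$. So
$\Phi_{j+n}/\Phi_j\approx\g(n)$ uniformly, and
$\g(m+n)\approx\g(m)\g(n)$ on $\Z\times\Z$. A real function on $\Z$ which is
additive up to a bounded error is at bounded distance from a linear one. Thus
$\g(n)\approx2^{\beta n}$, where $0<\beta<1$ by our assumption on $\g$. Hence
$\vp(t)\approx t^{1/p}$ on $I(\Om)$, with $1/p=1-\beta$.

Finally, let $x=\bigoplus\al_ie_a$ be a step function, with all $\al_i>0$.
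For $c>0$, define integers $j_i$ by $2^{j_i}\le(\al_i/c)^p<2^{j_i+1}$. Take
$c$ large if $\Om=[0,1]$, and small otherwise. Then
$\tilde x=\bigoplus\al_ie_{j_i}$ is defined. Since $\inf\omega>0$,
(\ref{shift}) shows that $\|x\|_X\approx\|\tilde x\|_X$. But $\tilde x$ is
equivalent to $c$ on its support, whose measure is equivalent to
$c^{-p}\sum\al_i^p$. Therefore
\[ \|x\|_X\approx\Big(\sum\al_i^p\Big)^{1/p}\approx\|x\|_p, \]
with constants independent of $x$. By (\ref{fatou}), $X=L^p(\Om)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{move}]
Let $W$ be large, and let $A_i$ be the support of the $i$th term on the left
of (\ref{shift}). The function
\[ f=\sum_i\frac{\al_i}{\vp_{j_i}}\chi_{A_i}\otimes u(2^{d_i}\,\cdot) \]
is equimeasurable with $(\bigoplus\al_ie_{j_i})\otimes u$. Also
$\int u(2^dt)v(t)\,dt=2^{-d}\g_W(d)$. Apply (\ref{R}) and (\ref{tens}), and
let $W$ increase. This gives
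\[ \Big\|\bigoplus\al_i\g(d_i)\frac{\Phi_{j_i}}{\Phi_{j_i+d_i}}
 e_{j_i+d_i}\Big\|_X\le K\Big\|\bigoplus\al_ie_{j_i}\Big\|_X . \]
The case of one term is the first part of (\ref{growth}). Replacing $(j,d)$
by $(j+d,-d)$ there, we get $\Phi_j/\Phi_{j+d}\ge\g(-d)/K$. This is the
second part of (\ref{growth}). Inserted in the last display, it yields
(\ref{shift}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flat}]
Let $L>1$ be a strict upper bound for the sequence in question, and let $x$
satisfy (\ref{test}). Choose $d\ge b-a$ with $2^d\ge4L$, and let
$W\supseteq[a,b]$ be large. The sequence $U_k$ is non-decreasing, and
$V_k=2^{-k}U_k$ is non-increasing. We construct a finite set $B\subseteq\Z$
with two properties.
\begin{enumerate}
\item[(i)] If $k<k'$ are in $B$, then $k'-k>d$, $U_{k'}\ge2U_k$, and
$V_{k'}\le V_k/2$.
\item[(ii)] The function $g=\sum_{k\in B}V_k\chi_{[0,2^k)}$ satisfies
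$\int gv\ge1/(4L)$.
\end{enumerate}

Suppose first that $\g_W(d)<L$. The set
$S=\{k:\lam_k>0,\ U_{k+d}\le2LU_k\}$ has $\lam$-mass at least $1/2$. Let
$k_1=\min S$. As long as possible, let $k_{i+1}$ be the least $k\in S$ with
$U_k>2LU_{k_i}$. Then $k_{i+1}>k_i+d$, and
$V_{k_{i+1}}\le V_{k_i+d}\le2L2^{-d}V_{k_i}$. So $B=\{k_i\}$ satisfies (i).
For $k\in S$, let $k_i$ be the largest element of $B$ not exceeding $k$. Then
$\int_0^{2^k}g\ge U_{k_i}\ge U_k/(2L)$. This gives (ii).

If instead $2^d\g_W(-d)<L$, the set $S=\{k:\lam_k>0,\ V_{k-d}\le2LV_k\}$ has
mass at least $1/2$. Let $k_1=\max S$, and let $k_{i+1}$ be the largest
$k\in S$ with $V_k>2LV_{k_i}$. Then $k_{i+1}<k_i-d$, and
$U_{k_{i+1}}\le2L2^{-d}U_{k_i}$, which gives (i). For $k\in S$, take the
least $k_i\ge k$. Then $\int_0^{2^k}g\ge2^kV_{k_i}\ge U_k/(2L)$, and (ii)
holds again.

Put $G(t)=\int_0^tx^*$. For $\s>0$,
\[ \int_0^\s(x\otimes g)^*\le\sum_{k\in B}U_kG(2^{-k}\s). \]
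The concave function $G$ is linear on $[0,2^a]$ and constant on
$[2^b,\infty)$. By (\ref{test}) and (\ref{basic}), each term of the sum is
therefore at most $2\Psi(\s)$. The terms with $2^{-k}\s\ge2^b$ are
proportional to $U_k$, and those with $2^{-k}\s\le2^a$ are proportional to
$V_k$. By (i), each of these groups has sum at most $4\Psi(\s)$, and at most
one other term is present. Hence $\|x\otimes g\|_\Psi\le10$. Since
$R(x\otimes g)=(\int gv)x$, (\ref{R}) and (ii) give $\|x\|_X\le40KL$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
By (\ref{growth}), there are positive integers $q\le\rho$ such that
\[ \Phi_{j+q}\ge32K\Phi_j,\qquad\vp_{j+q}\ge32K\vp_j,\qquad
 \vp_{j+\rho}\ge256qK^2\vp_j \]
whenever the indices are in $J$. Put $r=2^\rho$ and $\ep=(64Kr)^{-2}$. Let
$D$ be as in the statement. Take a large window $W\supseteq D\pm\rho$ such
that $\g_W(i-j)\g_W(j-i)<\ep$ for all distinct $i,j\in D$.

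For $j\in D$, let $\Si_j$ be the set of integers $l$ such that
$\lam_{l-j}>0$ and
\begin{equation}\label{good}
 \Psi_{l+m}\le16K\Phi_{j+m}U_{l-j}\qquad\mbox{for }m=-q,\,0,\,q,\,\rho .
\end{equation}
By (\ref{basic}) and Markov's inequality,
$\sum_{l\in\Si_j}\lam_{l-j}\ge3/4$. Since $\Phi_jU_{l-j}\le\Psi_l$, every $l$
in $\Si=\bigcup_j\Si_j$ satisfies
\[ \Psi_{l-q}\le\Psi_l/2,\qquad2^{-q}\Psi_{l+q}\le\Psi_l/2 . \]
Along the elements of $\Si$ in one residue class modulo $q$, therefore,
$\Psi_l$ at least doubles at each step, and $2^{-l}\Psi_l$ is at least
halved. It follows that
\begin{equation}\label{lac}
 \sum_{l\in\Si}\Psi_l\min(1,2^{-l}\s)\le4q\Psi(\s),\qquad\s>0 .
\end{equation}

This has the following consequence. Let $D'\subseteq D$, and let
$\Si'_j\subseteq\Si_j$, $j\in D'$, be sets with
$\sum_{l\in\Si'_j}\lam_{l-j}\ge1/2$. If no integer lies in more than $N$ of
them, then
\begin{equation}\label{mult}
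 \Big\|\bigoplus_{j\in D'}e_j\Big\|_X\le8qKN .
\end{equation}
To see this, take the $e_j$ disjointly supported, and consider
\[ f=\sum_{j\in D'}\sum_{l\in\Si'_j}
 e_j\otimes2^{j-l}U_{l-j}\chi_{[0,2^{l-j})} . \]
The $(j,l)$ term is constant on a set of measure $2^l$, and its integral is
$\Phi_jU_{l-j}\le\Psi_l$. By (\ref{lac}), $\|f\|_\Psi\le4qN$. The image of
the same term under $R$ is at least $\lam_{l-j}e_j$. So
$Rf\ge\frac12\bigoplus_{j\in D'}e_j$, and (\ref{R}) gives (\ref{mult}).

We claim that no integer lies in $r$ of the sets $\Si_j$. By (\ref{mult}),
this will prove the lemma with $C=8qKr$. Suppose that $l_0\in\Si_j$ for all
$j\in D'$, where $|D'|=r$. Integrate $(\bigoplus_{j\in D'}e_j)\otimes u$ over
the union of the rectangles $\{e_j\ne0\}\times[0,2^{l_0-j})$. This union has
measure $2^{l_0+\rho}$. By (\ref{tens}) and (\ref{good}),
\begin{equation}\label{big}
 \Big\|\bigoplus_{j\in D'}e_j\Big\|_X
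 \ge\sum_{j\in D'}\frac{\Phi_jU_{l_0-j}}{\Psi_{l_0+\rho}}
 \ge\sum_{j\in D'}\frac{\vp_{j+\rho}}{16Kr\vp_j}\ge16qK .
\end{equation}

On the other hand, for distinct $i,j\in D'$, put
\[ \eta_{ij}=\sum_{l\in\Si_i\cap\Si_j}\min(\lam_{l-i},\lam_{l-j}). \]
If $l\in\Si_i\cap\Si_j$, then
$\Phi_jU_{l-j}\le\Psi_l\le16K\Phi_iU_{l-i}$. Hence
\[ \g_W(j-i)\ge\sum_{l\in\Si_i\cap\Si_j}\lam_{l-j}\frac{U_{l-i}}{U_{l-j}}
 \ge\frac{\eta_{ij}\Phi_j}{16K\Phi_i}. \]
Multiply this by the same inequality with $i$ and $j$ interchanged. We find
that $\eta_{ij}\le16K\sqrt\ep=1/(4r)$. Now assign each
$l\in\bigcup_{j\in D'}\Si_j$ to one index $j\in D'$ which maximizes
$\lam_{l-j}$ subject to $l\in\Si_j$. This produces disjoint sets
$\Si'_j\subseteq\Si_j$ with
\[ \sum_{l\in\Si'_j}\lam_{l-j}\ge\frac34-\sum_{i\ne j}\eta_{ij}\ge\frac12 . \]
So (\ref{mult}) holds with $N=1$, contrary to (\ref{big}).
\end{proof}

\subsection{}

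The first alternative in Theorem~\ref{dich} does occur. The next fact is
presumably known, and we include the short computation.

\begin{pr}\label{Lp}
If $1<p<\infty$, then $L^p(\Om)\cembeds\seq$.
\end{pr}

\begin{proof}
Let $\Psi(t)=t^{1/p'}$ and $n\ge2$. Put $u=t^{-1/p}\chi_{[1,n]}$ and
$v=t^{-1/p'}\chi_{[1,n]}$, so that $\int uv=\log n$. For $x\in\R^n$, we have
$|\{|x\otimes u|>\tau\}|\le\|x\|_p^p\tau^{-p}$. Hence
$\|x\otimes u\|_\Psi\le p'\|x\|_p$. If $y\in\R^n$ and $\|y\|_{p'}=1$, then
$|y\otimes v|\le1$, and $|\{|y\otimes v|>\tau\}|\le\min(n^2,\tau^{-p'})$.
Hence $\|y\otimes v\|'_\Psi\le1+2\log n$. So the spaces $\ell^p(n)$ are
uniformly complemented in $L^{p,\infty}[0,\infty)\sim\seq$. Since
$\seq\sim(\sum\oplus\seq)_\elinf$ \cite[proof of Proposition 3]{L2}, the
assertion follows from Proposition~\ref{sections}.
\end{proof}

\begin{thm}\label{all}
Let $\Om$ be $\N$ or $[0,1]$, let $X$ be an r.i.\ space on $\Om$, and let
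$M_\Psi(\Om')$ be any Marcinkiewicz space.
\begin{enumerate}
\item If $X\cembeds M_\Psi(\Om')$, then $X$ is a Marcinkiewicz space, or
$X=L^p(\Om)$ for some $1\le p<\infty$.
\item For $1<p<\infty$, $p\ne2$, $L^p(\Om)\cembeds M_\Psi(\Om')$ if and only
if $(t^{1/p'},\Om)\preceq(\Psi,\Om')$.
\item $X\sim M_\Psi(\Om')$ if and only if $X=M_\Phi(\Om)$ for a gauge $\Phi$
such that $(\Phi,\Om)\preceq(\Psi,\Om')\preceq(\Phi,\Om)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $X$ is Euclidean, then $X=L^2(\Om)$. Otherwise Theorem~\ref{dich}
applies. The function $\Phi$ in (\ref{marc}) is quasi-concave. So it is
equivalent to a gauge on $I(\Om)$, unless $\Om=[0,1]$ and $\Phi(0+)>0$. In
that case $X=L^1[0,1]$.

(2) Necessity is Proposition~\ref{nec}. Sufficiency follows from
Propositions~\ref{Lp} and \ref{suff}, as $\seq\sim L^{p,\infty}(\Om)$.

(3) We saw after Lemma~\ref{sum} that $\ell^1$ is the only separable
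Marcinkiewicz space. So if $L^p(\Om)\sim M_\Psi(\Om')$ with $p<\infty$, then
$L^p(\Om)=\ell^1$, which is a Marcinkiewicz space. Now use (1) and
Theorem~\ref{class}.
\end{proof}

For gauges of regular growth, the isomorphism between function and sequence
spaces in \cite{L1} turns out to be peculiar to powers.

\begin{cor}\label{regular}
Let $\Om'$ be $\N$ or $[0,1]$. Suppose that $\Psi(2t)/\Psi(t)\to2^\beta$ at
the end of $I(\Om')$, but that $\Psi$ is not equivalent to $t^\beta$ on
$I(\Om')$. Then no other r.i.\ space on $\N$ or $[0,1]$ is isomorphic to
$M_\Psi(\Om')$.
\end{cor}

\begin{proof}
An isomorphic space is $M_\Phi(\Om)$, with $\Phi$ as in Theorem~\ref{all}(3).
In case (1) of Lemma~\ref{limit}, $\Om=\Om'$ and the spaces coincide. In case
(2), every $\theta\in H_e$ satisfies $\theta(2t)=2^\beta\theta(t)$, so that
$\Phi\approx t^\beta$ on $I(\Om)$. Then $(\Psi,\Om')\preceq(\Phi,\Om)$ gives
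$\Psi\approx t^\beta$ on $I(\Om')$, a contradiction.
\end{proof}

The corollary covers the Orlicz spaces $\exp L^r[0,1]$, the weak
Lorentz--Zygmund spaces with a non-trivial logarithmic factor, and the
sequence space with gauge $\log(1+t)$.

We finish with weak $L^p$. For an r.i.\ space $E$ on $[0,1]$, let $Z(E)$ be
the r.i.\ space on $[0,\infty)$ whose norm is equivalent to
\[ \|f^*\chi_{[0,1]}\|_E+\|f^*\chi_{(1,\infty)}\|_2 . \]
If $E$ is separable and its Boyd indices lie strictly between $1$ and
$\infty$, then $Z(E)\sim E$ (\cite[\S8]{JMST}, \cite[Theorem 2.f.1]{LT2}).

\begin{thm}\label{weak}
Let $1<p<\infty$.
\begin{enumerate}
\item If $\Om$ is $\N$ or $[0,1]$, the r.i.\ spaces on $\Om$ which embed
complementably into $\seq$ are exactly $L^2(\Om)$, $L^p(\Om)$,
$L^\infty(\Om)$ and $L^{p,\infty}(\Om)$. Only the last is isomorphic to
$\seq$.
\item Exactly two r.i.\ spaces on $[0,\infty)$ are isomorphic to $\seq$,
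namely $L^{p,\infty}[0,\infty)$ and $Z(L^{p,\infty}[0,1])$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X\cembeds\seq$ be an r.i.\ space on any of the three measure spaces,
neither Euclidean nor equal to $L^\infty(\Om)$. By Proposition~\ref{nec},
$\Phi\approx t^{1/p'}$ on $I(\Om)$. By Theorem~\ref{dich}, $X$ is $L^p(\Om)$
or $L^{p,\infty}(\Om)$.

(1) This shows that the list is complete. All four spaces occur, by
Proposition~\ref{Lp}, Lemma~\ref{sum}, and the fact that
$\ell^2\cembeds L^p[0,1]$. The first two are separable, and the third is not
isomorphic to $\seq$ by Theorem~\ref{class}.

(2) Dualizing $Z(L^{p',1}[0,1])\sim L^{p',1}[0,1]$ gives
$Z(L^{p,\infty}[0,1])\sim\seq$. This space is Euclidean, and so it differs
from $L^{p,\infty}[0,\infty)$. Conversely, let $X\sim\seq$ be an r.i.\ space
on $[0,\infty)$. If $X$ is not Euclidean, then $X=L^{p,\infty}[0,\infty)$ by
the first paragraph. If it is, then $X=Z(E)$, where $E$ is the restriction of
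$X$ to $[0,1]$. By (1) and the non-separability of $X$, $E$ is
$L^{p,\infty}[0,1]$ or $L^\infty[0,1]$.

It remains to exclude $X=L^2\cap L^\infty=(L^1+L^2)^*$. If
$\seq\cembeds L^2\cap L^\infty$, apply Lemma~\ref{disj} to $\seq$, with
$h=1$. At least $\delta n/2$ indices satisfy $\int u_iv_i\ge\delta/2$. The
corresponding $u_i$ are uniformly equivalent to unit vectors of $\seq$. Given
$m$, take $n$ so large that $m$ of these have $L^2$ norms within $1/m$ of a
common value $c_m\ge0$. Since the $u_i$ are disjoint and bounded in
$L^2\cap L^\infty$,
\[ \|x\|_{\seq}\approx\|x\|_\infty+c_m\|x\|_2,\qquad x\in\R^m, \]
uniformly in $m$. Passing to a convergent subsequence of $(c_m)$, we find
that the unit vectors of $\seq$ are equivalent to the basis of $c_0$ or of
$\ell^2$. Both are false.
\end{proof}

\noindent{\bf Remark}. Theorem~\ref{all} does not say for which gauges
$\ell^2$ or $L^1[0,1]$ embeds complementably into $M_\Psi(\Om')$. This is not
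needed for the classification. A larger question left open here is the
classification of $M_\Psi$, for a general gauge, over measure spaces with
atoms of unequal sizes, as considered for powers in \cite{L2}. The averaging
over permutations in \S3 is not available there.

\end{document}
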